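\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dint}{d_\square}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sharp heat estimates on pseudoconvex $G$-manifolds]{Sharp heat kernel estimates for the $\dbar$-Neumann problem on pseudoconvex $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

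\begin{abstract}
On a pseudoconvex manifold of dimension $n$ with a cocompact symmetry group, a subelliptic estimate of order $\epsilon$ for $(p,q)$-forms is shown to imply that the $\dbar$-Neumann heat kernel is $O(t^{-\nu})$, where $\nu=q+(n+1-q)/(2\epsilon)$. We obtain the corresponding Nash and Sobolev inequalities and a pointwise Gaussian bound. The exponent is attained on every strongly pseudoconvex manifold, on every surface of finite type, and on complex ellipsoids.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the size of the heat kernel of the $\dbar$-Neumann Laplacian. Perez and Stollmann \cite{PS} proved a Nash inequality and an $L^2$ off-diagonal estimate for this operator on strongly pseudoconvex $G$-manifolds. They pointed out that their Nash inequality suffers from the use of isotropic Sobolev norms in an anisotropic problem. Here we find the optimal exponent, replace the $L^2$ estimate by a pointwise one, and dispense with strong pseudoconvexity.

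Let $M$ be a connected domain with smooth, nonempty, pseudoconvex boundary $bM$ in a complex manifold of dimension $n\ge2$, and give $\bar M=M\cup bM$ a smooth Hermitian metric. Suppose that a group $G$ acts on $\bar M$ by smooth isometries, holomorphic in $M$, and that the translates of some compact set cover $\bar M$. The action need not be free, and $G$ may be trivial if $\bar M$ is compact. These assumptions are in force throughout, and we fix $0\le p\le n$ and $1\le q\le n-1$. (For $q=n$ the boundary condition is the Dirichlet condition.)

The Laplacian $\square$ in $L^2(M,\Lambda^{p,q})$ is the selfadjoint operator belonging to
\[Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2,\qquad \dom Q=\dom\dbar\cap\dom\dbar^*.\]
Unmarked norms are $L^2$ norms for the Riemannian volume. We write $Q_1(u)=Q(u)+\|u\|^2$, $P_t=e^{-t\square}$, and $K_t(x,y)$ for the kernel of $P_t$. For $0\le\epsilon\le\frac12$, we say that the \emph{subelliptic estimate} $(S_\epsilon)$ holds if each boundary point has a neighborhood $U$ in $\bar M$ such that
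\[\|u\|^2_{H^\epsilon}\le C_U\,Q_1(u),\qquad(u\in\dom Q\cap C_c^\infty(U,\Lambda^{p,q})).\]
Thus $(S_0)$ is no restriction. Strong pseudoconvexity gives $(S_{1/2})$, see \cite{FK}, and by Catlin's theorems \cite{C1,C2} a smoothly bounded pseudoconvex domain in $\CC^n$ satisfies $(S_\epsilon)$ for some $\epsilon>0$ exactly when it has finite $q$-type.

\medskip

{\bf Main results:} For $\epsilon>0$ put
\[\nu=q+\frac{n+1-q}{2\epsilon}.\]

\begin{thm}\label{T1}{\rm\bf (Nash and Sobolev inequalities)} If $(S_\epsilon)$ holds with $0<\epsilon\le\frac12$, then $\|P_t\|_{L^1\to L^\infty}\lesssim\max(1,t^{-\nu})$ and
\begin{align}
\|u\|_{L^2}^{2+2/\nu}&\lesssim Q_1(u)\,\|u\|_{L^1}^{2/\nu},&&(u\in\dom Q\cap L^1),\label{nash}\\
\|u\|^2_{L^{2\nu/(\nu-1)}}&\lesssim Q_1(u),&&(u\in\dom Q).\label{sob}
\end{align}
\end{thm}

In the strongly pseudoconvex case $\nu=n+1$, whereas \cite[Theorem 1]{PS} has $2s$ in place of $\nu$, with $s\ge n+1$. That theorem is printed with $Q$ instead of $Q_1$. The term $\|u\|^2$ is needed whenever there is a nonzero integrable harmonic form, and it can be dropped if $0$ is not in the spectrum. Subellipticity is necessary for any bound on $\|P_t\|_{L^1\to L^\infty}$ by a power of $t$; see Prop.\ \ref{converse}.

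The next theorem shows where the kernel can be large. Let $\delta(x)$ be the Riemannian distance from $x$ to $bM$ and let $\dint$ be the intrinsic metric of \cite{PS}, recalled in Sect.\ \ref{intrinsic}. For $0<t\le1$ set
\[\Theta_t(h)=\frac1{t^n}+\frac1{t^{n-1}\,(h+t^{1/(2\epsilon)})^{2}}+\frac1{t^{q}\,(h+t^{1/(2\epsilon)})^{n+1-q}},\]
and let $\Theta_t=\Theta_1$ for $t>1$. When $\epsilon=0$, we read $t^{1/(2\epsilon)}$ as $0$ and $\nu$ as $n$.

\begin{thm}\label{T2}{\rm\bf (Pointwise Gaussian estimate)} If $(S_\epsilon)$ holds with $0\le\epsilon\le\frac12$, then for all $t>0$ and $x,y\in M$, with $d=\dint(x,y)$,
\[|K_t(x,y)|\lesssim\sqrt{\Theta_t(\delta(x))\,\Theta_t(\delta(y))}\,\Big(1+\frac{d^2}t\Big)^{\nu-\frac12}\exp\Big[-\frac{d^2}{4t}\Big].\]
\end{thm}

In particular, the case $\epsilon=0$ is valid for every pseudoconvex $M$. Neither the exponent nor the function $\Theta_t$ can be improved in general:

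\begin{thm}\label{T3}{\rm\bf (Sharpness)} Let $\epsilon=1/m$ and assume one of the following.
\begin{itemize}
\item[(a)] $M$ is strongly pseudoconvex and $m=2$.
\item[(b)] $q=n-1$, and $m<\infty$ is the largest order of contact of $bM$ with a germ of a nonsingular complex hypersurface.
\item[(c)] $m$ is even and $M=\{\sum_{j\le q}|z_j|^m+\sum_{j>q}|z_j|^2<1\}\subset\CC^n$, with the Euclidean metric.
\end{itemize}
Then $(S_\epsilon)$ holds and, uniformly for all small $t>0$ and $h\ge0$,
\[\sup_{\delta(x)\ge h}|K_t(x,x)|\asymp\Theta_t(h).\]
In particular $\|P_t\|_{L^1\to L^\infty}\asymp t^{-\nu}$ for small $t$. Both \eqref{nash} and \eqref{sob} fail if $\nu$ is replaced by any $\mu\in(1,\nu)$.
\end{thm}

For example, on every surface of finite type $m$ the heat kernel on $(p,1)$-forms has size exactly $t^{-m-1}$. Outside the three cases listed, we do not claim that $\nu$ is the best exponent for an individual manifold.

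The value of $\nu$ arises as follows. A normalized $(p,q)$-form with spectrum in $[0,1/t]$ has mass $O((s^2/t)^q)$ in a ball of radius $s\le\sqrt t$, even if the ball meets the boundary. At depth $h\le t$ such a form is essentially constant on a polydisc of volume $h^{n+1}$, which lies in a ball of radius $\sqrt h$. Its squared length is therefore $O(t^{-q}h^{q-n-1})$, and subellipticity stops this growth at $h=t^{1/(2\epsilon)}$. The first step is modeled on Berndtsson's submean value inequality for semipositive line bundles over closed manifolds \cite{B}. We prove it up to the boundary and for derivatives of all orders, which is what avoids a loss in the exponent.

In the compact, strongly pseudoconvex case much is known. M\'etivier \cite{M} found the Weyl law, and Beals and Stanton \cite{BS} analyzed the heat kernel under condition $Z(q)$; see \cite{St} for the explicit model kernel. The Sobolev exponent belonging to $\nu=n+1$ appears in \cite{Kr,BGS}. Recently Hsiao, Marinescu and Zhu \cite{HMZ} obtained semiclassical boundary asymptotics of the heat kernel, again under $Z(q)$. All these results concern $\epsilon=\frac12$. Street's Gaussian bounds \cite{Str} are for maximally subelliptic boundary problems, and no maximal estimate is assumed here.

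For weakly pseudoconvex boundaries the closest work known to us is that of Fu \cite{F}. By estimating the spectral kernel, he showed that a bounded domain of type $m$ in $\CC^2$ has $O(\lambda^{1+m/2})$ eigenvalues below $\lambda$. Cor.\ \ref{count} extends this to $O(\lambda^{q+(n-q)/(2\epsilon)})$ in all dimensions. Sarkar \cite{Sa} obtains every exponent greater than $nm$ on $m$-$\CC$-convex domains, which need not be smooth; for the smooth ones, his subelliptic estimates and our corollary lower $nm$ to $q+(n-q)m/2$. Finally, the number $2\nu=2q+(n+1-q)m$ governs the $L^p$ estimates of Hefer \cite{H} and Yao \cite{Y} for integral solution operators of $\dbar$ on convex domains of $q$-type $m$. Inequality \eqref{sob} yields this gain, with target $L^2$, for the canonical solution and without convexity.

Section 2 sets up the $\dbar$-Neumann problem and proves a pointwise bound for forms with bounded spectrum. Section 3 deduces the three theorems.

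\section{The $\dbar$-Neumann problem}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $M$, $\epsilon$ and orders of differentiation, but not on points, forms or scales.

\subsection{Adapted coordinates}\label{coords}
Put $\rho=-\delta$ near $bM$. There $\rho$ is smooth and $2|\partial\rho|^2=|d\rho|^2=1$. So $T_{1,0}M$ has local orthonormal frames $L_1,\dots,L_n$ with $L_j\rho=0$ for $j<n$ and $L_n\rho=1/\sqrt2$. Given $x$ near $bM$, take real coordinates of which $\rho$ is one. An affine change turns them into complex-valued coordinates $z$, in general not holomorphic, with
\begin{equation}\label{frame}z(x)=0,\qquad L_j=\partial/\partial z_j+O(|z|).\end{equation}
As $\rho$ is affine in $z$, we have $\rho=\sqrt2\re z_n-\delta(x)$. Hence $L_j-\partial/\partial z_j$ is \emph{tangential}: it contains no derivative in $\re z_n$. Away from $bM$ we use any orthonormal frame and require only \eqref{frame}.

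Let $B(x,s)$ be the subset $\{|z|<s\}$ of $\bar M$. All these charts can be obtained from finitely many by the action of $G$ and bounded affine changes. Thus there is $r_0\in(0,1]$ such that they are defined on $B(x,r_0)$, with uniform $C^\infty$ bounds on all coefficients, and the distance from $x$ to the point $z$ lies between $|z|$ and $2|z|$. We use the first kind of chart when $\delta(x)\le2r_0$. For $4s\le r_0$, the set $B(x,2s)$ is covered by a bounded number of sets $B(y,s)$.

\subsection{Operators and forms}
Let $\omega^j$ be the coframe dual to $L_j$. Vector fields act on forms componentwise in the orthonormal basis $\omega^I\wedge\bar\omega^J$. In this basis $e_j=\bar\omega^j\wedge$ is a constant matrix, and $e_je_l^*+e_l^*e_j=\delta_{jl}$. Up to terms of order zero, $\dbar$ and its formal adjoint $\vartheta$ are
\begin{equation}\label{ops}\sum_je_j\bar L_j\qquad\text{and}\qquad-\sum_je_j^*L_j.\end{equation}
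Write $u_j=e_j^*u$. Let $\cD$ consist of the smooth forms with compact support in $\bar M$ for which $\sum(L_j\rho)u_j=0$ on $bM$. In our frames this boundary condition reads $u_n=0$.

The operator $D=\dbar+\dbar^*$, with domain $\dom\dbar\cap\dom\dbar^*$ in $\bigoplus_{q'}L^2(M,\Lambda^{p,q'})$, is selfadjoint, and $D^2=\square$. We use the following standard facts, see \cite{FK,Stra}. Cutoff functions preserve $\dom D$. A smooth form of compact support lies in $\dom D$ exactly when it lies in $\cD$. Compactly supported elements of $\dom D$ are limits in the graph norm of elements of $\cD$. Also, $\dbar^*=\vartheta$ on its domain, and $\dbar$, $\dbar^*$ commute with the spectral projections of $\square$.

We need a form of the twisted Morrey--Kohn--H\"ormander inequality, {\it cf.}\ \cite[Chapter 2]{Stra} and \cite{B}. We include a proof in order to record the errors caused by a non-K\"ahler metric. Put $|\bar Lu|^2=\sum|\bar L_ju|^2$ and
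\[H_w(u)=-\re\sum_{j,l}(\bar L_jL_lw)\la u_l,u_j\ra.\]

\begin{lemma}\label{twist} Let $0\le w\in C_c^\infty(B(x,r_0))$ and let $u\in\cD$ have pure degree. With $C$ independent of $w$,
\begin{multline}\label{tw}
\int H_w(u)+\frac12\int w\big(|\vartheta u|^2+|\bar Lu|^2\big)\\
\le\int w|\dbar u|^2+2\re(\vartheta u,\vartheta(wu))+C\int(w+|dw|)|u|^2.
\end{multline}
\end{lemma}

\begin{proof} Let $\equiv$ denote equality up to a constant times
\[\int w|u|(|\bar Lu|+|\vartheta u|)+\int(w+|dw|)|u|^2.\]
Repeated indices are summed. Put $v=L_lu_l=-\vartheta u+O(|u|)$ and $a=(L_lw)u_l=w\vartheta u-\vartheta(wu)$. The anticommutation relations give
\[\int w|\dbar u|^2\equiv\int w|\bar Lu|^2-I,\qquad I=\int w\la\bar L_ju_l,\bar L_lu_j\ra.\]
Integrate by parts in $\bar L_l$. The boundary integrand is a multiple of $\la\bar L_ju_n,u_j\ra$, which vanishes because $u_n=0$ on $bM$ and $\bar L_j$ is tangent to $bM$ for $j<n$. Thus
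\[I\equiv-\int(L_lw)\la\bar L_ju_l,u_j\ra-\int w\la\bar L_jv,u_j\ra-\int w\la[L_l,\bar L_j]u_l,u_j\ra.\]
In the first two integrals, integrate by parts in $\bar L_j$; the boundary condition removes the boundary terms. In the third, the $(0,1)$ part of the commutator is an error term, and we integrate the $(1,0)$ part by parts. As $I$ is real, this gives
\[I\equiv-\int H_w(u)+2\re(v,a)+\int w|v|^2-\re\int_{bM}w\,\partial\rho([L_l,\bar L_j])\la u_l,u_j\ra.\]
Only $j,l<n$ contribute on $bM$, and then $\partial\rho([L_l,\bar L_j])=\partial\dbar\rho(L_l,\bar L_j)$ is the Levi form. So the boundary integral is nonnegative. Moreover
\[2\re(v,a)+\int w|v|^2\equiv2\re(\vartheta u,\vartheta(wu))-\int w|\vartheta u|^2.\]
Combine these relations and absorb $\int w|u|(|\bar Lu|+|\vartheta u|)$ by Cauchy--Schwarz.
\end{proof}

By approximation, \eqref{tw} without the term $|\bar Lu|^2$ holds for all $u\in\dom D$ of pure degree. Taking $w=1$ near $\supp u$ and summing over degrees gives the basic estimate
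\begin{equation}\label{basic}\|\bar Lu\|\lesssim\|Du\|+\|u\|,\qquad(u\in\cD,\ \supp u\subset B(x,r_0)).\end{equation}

We also recall why $(S_\epsilon)$ passes from degree $q'$ to degree $q'+1$, {\it cf.}\ \cite[Chapter 4]{Stra}. If $u\in\cD$ has degree $q'+1$ and is supported in a chart, then $u_j\in\cD$, $|\dbar u_j|\lesssim|\bar Lu|+|u|$ and $\vartheta u_j=-e_j^*\vartheta u+O(|u|)$. So $Q_1(u_j)\lesssim Q_1(u)$ by \eqref{basic}, while $(q'+1)u=\sum e_ju_j$.

\subsection{Sobolev estimates}
Subellipticity enters only through the following local theorem of Kohn and Nirenberg \cite{KN}; see \cite{E} for the noncompact setting.

\begin{theorem}\label{KN}{\rm\bf (Pseudolocal estimate)} Suppose that $(S_\epsilon)$ holds in a given degree, with $\epsilon>0$. Let $j\ge0$ be an integer and let $\zeta,\zeta'\in C_c^\infty(\bar M)$, with $\zeta'=1$ near $\supp\zeta$. If $f\in L^2$ has that degree and $\zeta'f\in H^{2j\epsilon}$, then $\zeta(\square+1)^{-1}f\in H^{2(j+1)\epsilon}$ and
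\[\|\zeta(\square+1)^{-1}f\|_{H^{2(j+1)\epsilon}}\le C_{j,\zeta,\zeta'}\big(\|\zeta'f\|_{H^{2j\epsilon}}+\|f\|\big).\]
\end{theorem}

\begin{definition} Let $E_\lambda$ be the spectral projection of $\square$ for $(-\infty,\lambda]$. For $0<r\le r_0/4$, let $\cB_r$ be the set of forms $u$ of pure degree $(p,q')$, for some $q'\ge q$, with $\|u\|\le1$ and $u=E_{1/r^2}u$.
\end{definition}

This set is invariant under $G$, and
\begin{equation}\label{stable}u\in\cB_r\quad\Longrightarrow\quad r\dbar u,\ \ r^2\dbar\vartheta u,\ \ r^2\square u\in\cB_r.\end{equation}
For an integer $k\ge0$ and $0<\eta\le r$, use the Chern connection to define the pointwise norm
\[|u|_k^2=\sum_{j\le k}\eta^{2j}|\nabla^ju|^2.\]
It is uniformly equivalent to its analogue in adapted coordinates. Call $(k,\eta)$ \emph{admissible} if either $k=0$, or $(S_\epsilon)$ holds with $\epsilon>0$ and $\eta=r^{1/\epsilon}$.

\begin{corollary}\label{iso} If $(k,\eta)$ is admissible, then $\int_{B(x,r_0)}|u|_k^2\lesssim1$ for $u\in\cB_r$ and $x\in\bar M$. If $\epsilon>0$, the elements of $\cB_r$ are smooth on $\bar M$.
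\end{corollary}

\begin{proof} The bound for $k=0$ is trivial. If $\epsilon>0$, Theorem \ref{KN} applies in all degrees $q'\ge q$, and induction gives $\|\zeta u\|_{H^{2j\epsilon}}\lesssim\|(\square+1)^ju\|\lesssim r^{-2j}$ for every $j$. Interpolating with $\|u\|\le1$, we get $\|\zeta u\|_{H^i}\lesssim r^{-i/\epsilon}$ for every $i$. Uniformity in $x$ follows from the invariance of $\cB_r$.
\end{proof}

\subsection{The mass of small balls}

\begin{prop}\label{mass} If $(k,\eta)$ is admissible and $\eta\le s\le r\le r_0/4$, then
\[\int_{B(x,2s)}\big(|u|_k^2+s^2|\vartheta u|^2\big)\lesssim(s/r)^{2q},\qquad(u\in\cB_r,\ x\in\bar M).\]
\end{prop}

\begin{proof} By covering, it is enough to treat $B(x,s)$. In adapted coordinates at $x$, put $\sigma=(|z|^2+s^2)^{1/2}$, and let $W=(r/\sigma)^{2q-1}$ on $B(x,2r)$ and $W=0$ elsewhere.

\emph{Step 1: the weight.} Fix $0\le\chi\in C_c^\infty(\{|z|<2\})$ with $\chi=1$ for $|z|\le1$, and set
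\[w=\chi(z/r)\,r^{2q}\int_{\sigma^2}^{9r^2}\tau^{-q}\,d\tau\ \ge0.\]
The integral is at most $3r\int_{\sigma^2}^\infty\tau^{-q-1/2}d\tau\lesssim r\sigma^{1-2q}$. On $B(x,s)$ its range includes $[2s^2,9s^2]$. Hence
\begin{equation}\label{w}w\lesssim r^2W,\qquad|dw|\lesssim rW,\qquad w\gtrsim s^2(r/s)^{2q}\ \text{ on }B(x,s).\end{equation}
A form $v$ of degree $q'\ge q$ satisfies $\sum|v_j|^2=q'|v|^2$ and $|\sum\bar z_jv_j|\le|z||v|$. So for $|z|\le r$,
\[-\sum_{j,l}\frac{\partial^2w}{\partial\bar z_j\partial z_l}\la v_l,v_j\ra=\frac{r^{2q}}{\sigma^{2q}}\Big(q'|v|^2-\frac q{\sigma^2}\Big|\sum\bar z_jv_j\Big|^2\Big)\ge\frac{q\,r^{2q}s^2}{\sigma^{2q+2}}|v|^2.\]
By \eqref{frame}, replacing the coordinate derivatives by $\bar L_jL_l$ changes the coefficients by $O(|z||\nabla^2w|+|dw|)=O(rW)$. For $r\le|z|<2r$ the first two derivatives of $w$ are bounded and $W\asymp1$. Therefore, for some $c>0$,
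\begin{equation}\label{H}\int H_w(v)\ge c\,(r/s)^{2q}\int_{B(x,s)}|v|^2-C\int W|v|^2.\end{equation}

\emph{Step 2: a local inequality.} We claim that
\begin{equation}\label{local}(r/s)^{2q}\int_{B(x,s)}\big(|u|_k^2+s^2|\vartheta u|^2\big)\lesssim J:=\int W\big(|u|_k^2+|r\dbar u|_k^2+|r^2\dbar\vartheta u|_k^2\big).\end{equation}
Let $T$ run over the operators $(\eta\partial)^\beta$, $|\beta|\le k$, formed from tangential coordinate derivatives, or from all coordinate derivatives in an interior chart. They preserve the boundary condition. If $k=0$ only the identity occurs, and no smoothness of $u$ is needed below. For any smooth form $f$,
\begin{equation}\label{comm}|[\dbar,T]f|+|[\vartheta,T]f|\lesssim|f|_k,\qquad|f|_k\lesssim\sum_T|Tf|+\eta|Df|_k.\end{equation}
The first bound is Leibniz's rule. For the second, the coefficient of $\partial/\partial\re z_n$ in $D$ is the invertible matrix $\frac12(e_n-e_n^*)$. Solve for this derivative and use induction on the number of normal derivatives.

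Put $Y=\sum_T\int w|\vartheta Tu|^2<\infty$. Since $D\vartheta u=\dbar\vartheta u$ and $\eta\le r$, \eqref{comm} and \eqref{w} give
\begin{equation}\label{theta}\int w|\vartheta u|_k^2\lesssim Y+J.\end{equation}
Apply \eqref{tw} to $v=Tu$. The first and last terms on its right side are $O(J)$. Since $wv\in\dom\dbar^*$, the inner product in the middle term is
\[(\vartheta v,\vartheta(wv))=([\vartheta,T]u,\vartheta(wv))+(T\dbar\vartheta u,wv)+([\dbar,T]\vartheta u,wv).\]
Its modulus is at most a constant times
\[\int|u|_k\Big(w|\vartheta v|+|dw||u|_k+w|\dbar\vartheta u|_k+w|\vartheta u|_k\Big)\lesssim J+\sqrt{JY},\]
by \eqref{w} and \eqref{theta}. Summing over $T$ and using \eqref{H}, we find
\[(r/s)^{2q}\sum_T\int_{B(x,s)}|Tu|^2+Y\lesssim J+\sqrt{JY}.\]
Thus $Y\lesssim J$, and the whole left side is $O(J)$. Now \eqref{theta} and \eqref{w} give
\[(r/s)^{2q}\int_{B(x,s)}s^2\big(|\vartheta u|_k^2+|\dbar u|_k^2\big)\lesssim J.\]
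As $\eta\le s$, the second bound in \eqref{comm}, with $f=u$, yields \eqref{local}.

\emph{Step 3: absorption.} Let $\Lambda$ be the supremum of $(r/s)^{2q}\int_{B(x,s)}|u|_k^2$ over $u\in\cB_r$, $x\in\bar M$ and $s\in[\eta,r]$. It is finite by Cor.\ \ref{iso}. Let $0<\theta\le\frac12$ and $f\in\cB_r$. If $i\ge0$ and $2^is<\theta r$, the shell $\{2^is\le\sigma<2^{i+1}s\}$ lies in $B(x,2^{i+1}s)$, whose radius is in $[\eta,r]$. This shell contributes $O(\Lambda2^is/r)$ to $\int W|f|_k^2$. Off these shells $W\le\theta^{1-2q}$, and Cor.\ \ref{iso} applies. Hence
\[\int W|f|_k^2\lesssim\theta\Lambda+\theta^{1-2q}.\]
By \eqref{stable}, $J$ has the same bound. So \eqref{local} gives $\Lambda\le C(\theta\Lambda+\theta^{1-2q})$. Fixing $\theta$ with $C\theta\le\frac12$, we conclude that $\Lambda\lesssim1$ and $J\lesssim1$. The proposition now follows from \eqref{local}.
\end{proof}

\subsection{Anisotropic estimates}
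We next show that, inside a ball of radius $s$, derivatives in the complex tangential directions cost only $1/s$ at frequencies up to $1/s^2$.

Let $\delta(x)\le r_0$ and $s\le r_0/4$, and rescale the adapted coordinates by $z=sZ$. In this subsection $\|\cdot\|_\Omega$ is the Lebesgue $L^2$ norm on the half-space $\Omega=\{\sqrt2\,s\re Z_n<\delta(x)\}$. By Sect.\ \ref{coords}, for $|Z|<3$,
\[s\bar L_j=\partial/\partial\bar Z_j+sX_j,\qquad sD=D_0+sP.\]
Here $D_0$ has constant coefficients, and $X_j$, $P$ are tangential first-order operators in $Z$ whose coefficients are bounded in $C^\infty$, uniformly in $x$ and $s$. We extend $X_j$ and $P$ to $\Omega$ by a cutoff.

Let $\xi=(\xi',\xi_{2n-1})$ be dual to the tangential variables, with $\xi'\in\mathbb R^{2n-2}$ dual to $(Z_1,\dots,Z_{n-1})$, and write $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Let $S$ and $R_i$, $1\le i\le2n-2$, be the tangential Fourier multipliers with symbols $\la s\xi\ra^{-1}$ and $\xi_i\la s\xi\ra^{-1}$. Put
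\[N_j(v)=\sum_{|\alpha|\le j}\|R^\alpha v\|_\Omega.\]

\begin{lemma}\label{aniso} For each $j\ge0$ and each fixed $\chi\in C_c^\infty(\{|Z|<2\})$,
\[N_j(\chi u)^2\lesssim s^{-2n}\sum_{i\le j}\int_{B(x,2s)}|(sD)^iu|^2,\qquad(u\in\dom D^j).\]
\end{lemma}

\begin{proof} Let $\Psi^a$ denote the families of tangential operators whose symbols are bounded in $S^a_{1,0}$, uniformly in $x$, $s$ and $\re Z_n$. Since $s\la\xi\ra\le\la s\xi\ra$, we have $S\in\Psi^0$ and $sS\in\Psi^{-1}$. Hence $R_i\in\Psi^1$ and $sR_i\in\Psi^0$. As $R_i$ is scalar, $[R_i,A]\in\Psi^0$ whenever $A\in\Psi^0$, and $[R_i,sD]=[sR_i,P]\in\Psi^0$. By induction, both $[R^\alpha,A]$ and $[R^\alpha,sD]$ have the form
\begin{equation}\label{R}\sum_{|\beta|<|\alpha|}A_\beta R^\beta,\qquad A_\beta\in\Psi^0.\end{equation}
In particular $N_j(Av)\lesssim N_j(v)$.

We claim that for $v\in\dom D$ with compact support in $\{|Z|<2\}$,
\begin{equation}\label{step}N_{j+1}(v)\lesssim N_j(sDv)+N_j(v).\end{equation}
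For fixed $s$ the $R_i$ are bounded operators, so we may assume $v\in\cD$. Fix $\psi\in C_c^\infty(\{|Z|<3\})$ equal to $1$ for $|Z|\le2$. For $|\alpha|\le j$, the form $f=\psi R^\alpha v$ lies in $\cD$. By \eqref{basic} and \eqref{R},
\[\sum_l\|s\bar L_lf\|_\Omega\lesssim\|sDf\|_\Omega+\|f\|_\Omega\lesssim N_j(sDv)+N_j(v).\]
Plancherel's theorem and $sSX_l\in\Psi^0$ give
\[\sum_i\|R_if\|_\Omega^2=4\sum_{l<n}\Big\|S\frac{\partial f}{\partial\bar Z_l}\Big\|_\Omega^2\lesssim\sum_l\|s\bar L_lf\|_\Omega^2+\|f\|_\Omega^2.\]
Finally $R_iR^\alpha v=R_if+R_i[R^\alpha,\psi]v$, and the last term has norm $O(N_j(v))$ by \eqref{R}. This proves \eqref{step}.

If $\chi'\in C_c^\infty(\{|Z|<2\})$ equals $1$ near $\supp\chi$, then \eqref{step} gives $N_{j+1}(\chi u)\lesssim N_j(\chi'sDu)+N_j(\chi'u)$. The lemma follows by induction on $j$.
\end{proof}

\begin{prop}\label{point}{\rm\bf (Spectral projections)} If $(S_\epsilon)$ holds with $0\le\epsilon\le\frac12$, then
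\[|(E_{1/t}f)(x)|^2\lesssim\Theta_t(\delta(x))\,\|f\|^2,\qquad(f\in L^2(M,\Lambda^{p,q}),\ x\in M,\ t>0).\]
\end{prop}

\begin{proof} We may assume $r=\sqrt t\le r_0/4$, since for larger $t$ the range of $E_{1/t}$ shrinks and $\Theta_t\asymp\Theta_1$. It is then enough to bound $|u(x)|$ for $u\in\cB_r$. As $D$ is elliptic, on a ball $B$ of radius $h\le r_0$ whose double lies in $M$ we have
\begin{equation}\label{ell}\sum_{j\le k}h^j\|\nabla^ju\|_{L^2(B)}\lesssim\sum_{j\le k}\|(hD)^ju\|_{L^2(2B)}.\end{equation}
If $\delta(x)\ge r$, this and the Sobolev lemma give $|u(x)|^2\lesssim r^{-2n}=t^{-n}$.

Let $\delta(x)<r$. Put $k=2n+4$ and
\[h=\max(\delta(x),r^{1/\epsilon}),\qquad s=\min(\sqrt h,r),\qquad\ell=h/s,\qquad A^2=s^{-2n}(s/r)^{2q}.\]
Then $s^2\le h\le s$, so $s\le\ell\le1$. By \eqref{stable}, $(sD)^iu$ lies in $\cB_r$ for even $i$. For odd $i$ it has the form $s\dbar g+s\vartheta g$ with $g$ and $s\dbar g$ in $\cB_r$. So the case of Prop.\ \ref{mass} without derivatives gives
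\begin{equation}\label{powers}s^{-2n}\int_{B(x,2s)}|(sD)^iu|^2\lesssim A^2,\qquad(i\ge0).\end{equation}

Fix $\chi\in C_c^\infty(\{|Z|<1\})$ with $\chi(0)=1$, and put $v=\zeta\chi u$. Here $\zeta=1$ if $h=r^{1/\epsilon}$. Otherwise $\zeta=\zeta_0(\delta/h)$, with a fixed smooth $\zeta_0$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Then $v(0)=u(x)$, and we claim that
\begin{equation}\label{two}N_{2n}(v)\lesssim A,\qquad\sum_{|\gamma|\le k}\|(\ell\partial_Z)^\gamma v\|_\Omega\lesssim A,\end{equation}
where all $2n$ real derivatives occur in the sum. The first bound follows from Lemma \ref{aniso} and \eqref{powers}, because $\zeta$ depends only on $\re Z_n$. For the second, note that $\ell\partial_Z=h\partial_z$. If $h=r^{1/\epsilon}$, it is Prop.\ \ref{mass} with $\eta=h$. Otherwise cover $\supp v$ by balls of radius $h/20$ whose doubles lie in $M\cap B(x,2s)$ and have bounded overlap. Then sum the squares of \eqref{ell}, and use $h\le s$ and \eqref{powers}.

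Extend $v$ to $\mathbb R^{2n}$ by a reflection of order $k$ in the variable $\re Z_n$. This commutes with the $R_i$ and preserves both bounds in \eqref{two}. Let $\Xi=(\xi',\xi'')$, $\xi''\in\mathbb R^2$, be the full frequency variable. Since $\la s\xi\ra\le\la\ell\Xi\ra$, we obtain
\[\|\la\xi'\ra^{2n}\la\ell\Xi\ra^{-2n}\hat v\|\lesssim A,\qquad\|\la\ell\Xi\ra^{2n+4}\hat v\|\lesssim A.\]
By Cauchy--Schwarz, $\int\la\xi'\ra^{2n}\la\ell\Xi\ra^4|\hat v|^2\lesssim A^2$. Consequently
\[|u(x)|^2\lesssim A^2\int\la\xi'\ra^{-2n}\la\ell\xi''\ra^{-4}\,d\Xi\lesssim A^2\ell^{-2}=s^{2-2n}h^{-2}(s/r)^{2q}.\]
The right side equals $t^{1-n}h^{-2}$ if $h\ge t$, and $t^{-q}h^{q-n-1}$ if $h\le t$. Since $h\asymp\delta(x)+t^{1/(2\epsilon)}$, both are $O(\Theta_t(\delta(x)))$.
\end{proof}

\section{Heat kernel estimates and their sharpness}

From now on $E_\lambda$ and $P_t$ act on $(p,q)$-forms. For $\epsilon>0$ we have $n\le n-1+1/\epsilon\le\nu$. So for all $\epsilon\in[0,\frac12]$,
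\begin{equation}\label{double}\Theta_{\theta t}(h)\le\theta^{-\nu}\,\Theta_t(h),\qquad(0<\theta\le1,\ t>0),\end{equation}
and for $\epsilon>0$ also $\Theta_t(h)\le\Theta_t(0)\asymp\max(1,t^{-\nu})$.

\begin{lemma}\label{kernel} Assume $(S_\epsilon)$. If $b>0$ and $F$ is a Borel function with $|F(\mu)|\le(1+b\mu)^{-2\nu-1}$ for $\mu\ge0$, then $F(\sqrt\square)$ has a continuous kernel on $M\times M$, bounded by a constant times $\sqrt{\Theta_{b^2}(\delta(x))\Theta_{b^2}(\delta(y))}$.
\end{lemma}

\begin{proof} Let $V_{\lambda,x}f=(E_\lambda f)(x)$. This operator is norm continuous in $x\in M$ by interior ellipticity, and its norm is bounded in Prop.\ \ref{point}. If $F$ is supported in $[0,\sqrt\lambda]$, the kernel is $V_{\lambda,x}F(\sqrt\square)V_{\lambda,y}^*$. In general, split $F$ over $[0,1/b]$ and the intervals $(2^{j-1}/b,2^j/b]$, $j\ge1$. By \eqref{double}, the $j$th piece satisfies the asserted bound with the additional factor $2^{-j(2\nu+1)}4^{j\nu}=2^{-j}$. Sum over $j$.
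\end{proof}

\subsection{Ultracontractivity, Nash and Sobolev inequalities}

\begin{proof}[\bf Proof of Theorem \ref{T1}] The bound for $P_t$ is Lemma \ref{kernel} with $b=\sqrt t$. By Prop.\ \ref{point} and duality,
\begin{equation}\label{E}\|E_\lambda\|^2_{L^1\to L^2}=\|E_\lambda\|^2_{L^2\to L^\infty}\lesssim\lambda^\nu,\qquad(\lambda\ge1).\end{equation}
Thus $\|u\|^2\le C\lambda^\nu\|u\|_{L^1}^2+\lambda^{-1}Q(u)$, and $\lambda=2Q_1(u)/\|u\|^2$ gives \eqref{nash}.

For \eqref{sob} we use the frequency splitting of Chemin and Xu \cite{CX}, which requires no Markov property. Let $Q_1(u)=1$ and $\Pi_\lambda=E_{\lambda-1}$, so that $\Pi_\lambda=0$ for $\lambda<1$. The spectral theorem gives
\[\|u-\Pi_\lambda u\|^2\le\lambda^{-1},\qquad\int_0^\infty\|u-\Pi_\lambda u\|^2\,d\lambda=1.\]
Apply \eqref{E} to the pieces $(\Pi_{2^{-j}\lambda}-\Pi_{2^{-j-1}\lambda})u$, $j\ge0$, and sum. This yields $\|\Pi_\lambda u\|_{L^\infty}\le C_1\lambda^{(\nu-1)/2}$. With $a=2C_1\lambda^{(\nu-1)/2}$, Chebyshev's inequality gives $\operatorname{vol}\{|u|>a\}\le4a^{-2}\|u-\Pi_\lambda u\|^2$. Therefore
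\[\int|u|^{\frac{2\nu}{\nu-1}}\lesssim\int_0^\infty a^{\frac2{\nu-1}}\|u-\Pi_\lambda u\|^2\,\frac{da}a\lesssim\int_0^\infty\|u-\Pi_\lambda u\|^2\,d\lambda=1.\qedhere\]
\end{proof}

\begin{corollary}\label{count} Let $\bar M$ be compact and assume $(S_\epsilon)$ with $0<\epsilon\le\frac12$. For $\lambda\ge1$, the number of eigenvalues of $\square$ in $[0,\lambda]$ is $O(\lambda^{q+(n-q)/(2\epsilon)})$. If $\square$ is invertible, as it is for a domain in $\CC^n$, then $\dbar^*\square^{-1}$ extends to a bounded operator from $L^{2\nu/(\nu+1)}$ to $L^2$.
\end{corollary}

\begin{proof} With $t=1/\lambda$, Prop.\ \ref{point} gives $\operatorname{tr}E_\lambda\lesssim\int_M\Theta_t(\delta)\lesssim t^{-q-(n-q)/(2\epsilon)}$. The second assertion follows from $\|\dbar^*\square^{-1}f\|\le\|\square^{-1/2}f\|$ and the dual of \eqref{sob}.
\end{proof}

\begin{prop}\label{converse} If $\|P_t\|_{L^1\to L^\infty}\lesssim t^{-\mu}$ for $0<t\le1$ and some $\mu>1$, then $(S_a)$ holds for every $0<a<1/(2\mu)$.
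\end{prop}

\begin{proof} We have $\|E_\lambda\|^2_{L^2\to L^\infty}\le e\|P_{1/\lambda}\|_{L^1\to L^\infty}$. So \eqref{E}, and hence \eqref{sob}, hold with $\mu$ in place of $\nu$. Let $u\in\cD$ be supported in a fixed boundary chart, with $Q_1(u)=1$. Take a dyadic partition of unity $\zeta_j$, with $\delta\asymp2^{-j}$ on $\supp\zeta_j$ and $|d\zeta_j|\lesssim2^j$. H\"older's inequality gives $\|\zeta_ju\|\lesssim2^{-j/(2\mu)}$. Since $\zeta_ju$ has compact support in $M$, G\aa rding's inequality gives $\|\zeta_ju\|_{H^1}\lesssim2^{j-j/(2\mu)}$. By interpolation $\|\zeta_ju\|_{H^a}\lesssim2^{ja-j/(2\mu)}$, which is summable.
\end{proof}

\subsection{The intrinsic metric and propagation speed}\label{intrinsic}
Let $\mathcal W$ be the set of bounded real $w\in C^\infty(\bar M)$ with $|\dbar w|\le1$. Following \cite{PS}, put
\[\dint(x,y)=\sup_{w\in\mathcal W}\big(w(x)-w(y)\big).\]
Since $|dw|^2=2|\dbar w|^2$, this is $\sqrt2$ times the Riemannian distance. The next lemma is the counterpart for the wave equation of \cite[Theorem 2]{PS}.

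\begin{lemma}\label{speed} If $w\in\mathcal W$ and $f,g\in L^2$ satisfy $\inf_{\supp g}w-\sup_{\supp f}w>|\tau|$, then $(e^{i\tau D}f,g)=0$.
\end{lemma}

\begin{proof} The endomorphism $[D,w]=\dbar w\wedge-(\dbar w\wedge)^*$ is skew-adjoint with square $-|\dbar w|^2$, so its norm is at most $1$. For $a>0$, $u_0\in\dom D$ and $u=e^{i\tau D}u_0$, it follows that
\[\Big|\frac d{d\tau}\|e^{aw}u\|^2\Big|=|([D,e^{2aw}]u,u)|\le2a\|e^{aw}u\|^2.\]
By Gronwall's inequality and density, $|(e^{i\tau D}f,g)|\le e^{a|\tau|}\|e^{aw}f\|\,\|e^{-aw}g\|$. Let $a\to\infty$.
\end{proof}

\subsection{Pointwise off-diagonal estimates}
We use the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}, in the sharp form due to Sikora \cite{Si}.

\begin{proof}[\bf Proof of Theorem \ref{T2}] If $d^2\le4t$, apply Lemma \ref{kernel} with $b=\sqrt t$. Otherwise put $b=t/d$, so that $d-2b\ge d/2\ge\sqrt t$. Fix a smooth $\psi$ that vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$, and let
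\[g(\tau)=\psi\Big(\frac{|\tau|-d}b\Big)\frac{e^{-\tau^2/4t}}{\sqrt{4\pi t}},\qquad F(\mu)=\int_{\mathbb R}g(\tau)e^{i\tau\mu}\,d\tau.\]
The function $F$ is even, and $e^{-t\mu^2}-F(\mu)$ is the Fourier transform of a function supported in $|\tau|\le d-b$. Choose $w\in\mathcal W$ with $w(x)-w(y)>d-b$. By Lemma \ref{speed}, the kernels of $P_t$ and $F(D)=F(\sqrt\square)$ agree near $(x,y)$.

On $\supp g$ write $|\tau|=d+b\sigma$, with $\sigma\ge-2$. Then $\tau^2/4t\ge d^2/4t+\sigma/2$ and $b/\sqrt t\le b|\tau|/t\le1+|\sigma|$. Hence
\[|b^jg^{(j)}(\tau)|\lesssim t^{-1/2}e^{-d^2/4t}(1+|\sigma|)^je^{-\sigma/2},\qquad(j\ge0).\]
Integrating by parts, we get for every $N$
\[|F(\mu)|\le C_N\frac{\sqrt t}d\,e^{-d^2/4t}(1+b|\mu|)^{-N}.\]
Now apply Lemma \ref{kernel}, and note that $\Theta_{b^2}\le(d^2/t)^\nu\Theta_t$ by \eqref{double}.
\end{proof}

\subsection{Lower bounds}
The test forms below have a peaking holomorphic coefficient, as in the proofs of necessary conditions for subellipticity, {\it cf.}\ \cite{C1}.

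\begin{proof}[\bf Proof of Theorem \ref{T3}] The estimate $(S_{1/m})$ is known in each case. For (a) see \cite{FK}. For (b) it is Kohn's theorem on $(p,n-1)$-forms \cite[\S8]{K}; see also \cite{BG,RS}. For (c), a smoothly bounded convex domain of type $m$ satisfies $(S_{1/m})$ on $(0,1)$-forms by \cite{Mc} and \cite{C2}. The estimate passes to higher $q$, and $p$ plays no role for the Euclidean metric. The upper bound therefore follows from Theorem \ref{T2}.

Write $z=(z',z'',z_n)\in\CC^q\times\CC^{n-1-q}\times\CC$. In each case some boundary point has \emph{holomorphic} coordinates $z$ and a defining function $\varrho$ with
\begin{equation}\label{normal}
\begin{aligned}
\varrho&=2\re z_n+|z''|^2+O\big(|z'|^m+|z|(|z_n|+|z''|^2)\big),\\
\varrho_{z_j}&=O\big(|z'|^{m-1}+|z_n|+|z''|^2\big),\qquad(j\le q).
\end{aligned}
\end{equation}
In (a), use the normal form $\varrho=2\re z_n+|z'|^2+|z''|^2+O(|z||z_n|+|z|^3)$. In (b) there is no $z''$, and we let $\{z_n=0\}$ be a hypersurface with contact of order $m$. In (c), move $(0,\dots,0,1)$ to the origin.

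Orthonormalize the fields $\partial_{z_j}-(\varrho_{z_j}/\varrho_{z_n})\partial_{z_n}$, $j\le q$, to get $L_1,\dots,L_q$, and complete these to an orthonormal frame. Let $r=\sqrt t$ be small and let $A_0r^m\le H\le r$, where $A_0$ is a large constant. Fix $\chi\in C_c^\infty(\{|z|<1\})$ equal to $1$ for $|z|\le\frac12$, and put
\[f=\Big(\frac H{H-z_n}\Big)^{n+2},\qquad\phi=\chi(z/r)\,f\,\omega^1\wedge\dots\wedge\omega^p\wedge\bar\omega^1\wedge\dots\wedge\bar\omega^q.\]
On $U=\bar M\cap\{|z|\le r\}$, \eqref{normal} gives $2\re z_n+\frac12|z''|^2\le Cr^m+Cr|z_n|$. Together with $|z_n|\le|H-z_n|+H$, this implies
\begin{equation}\label{peak}|H-z_n|\gtrsim H+|z_n|+|z''|^2\quad\text{on }U.\end{equation}
So $f$ is smooth and uniformly bounded on $U$. Since $L_j\varrho=0$ for $j\le q$, we have $\phi\in\cD$.

Let $V=r^{2q}\min(r^2,H)^{n-1-q}H^2$. We claim that
\begin{equation}\label{test}\|\phi\|_{L^1}\lesssim V,\qquad\|\phi\|^2\asymp V,\qquad Q(\phi)\lesssim\frac Vt,\qquad\int_{\delta<h}|\phi|^2\lesssim\frac hHV.\end{equation}
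Integrating \eqref{peak} in $z_n$, $z''$ and $z'$, in this order, gives $\int_U|f|^2\lesssim\int_U|f|\lesssim V$. The set $U\cap\{\delta<h\}$ meets each line in the direction $\re z_n$ in length $O(h)$, so the same integration gives the last bound. For a small constant $c$, the set
\[|z'|\le cr,\qquad|z''|\le c\min(r,\sqrt H),\qquad|z_n+H/4|\le H/8\]
lies in $M$ by \eqref{normal}. It has volume $\asymp V$, and $|\phi|\gtrsim1$ on it. Finally $\dbar f=0$, and \eqref{normal} and \eqref{peak} give
\[|L_jf|\lesssim\frac{r^{m-1}+|z_n|+|z''|^2}{|H-z_n|}\,|f|\lesssim\frac{|f|}r,\qquad(j\le q).\]
Only these $L_j$ act on the coefficient of $\phi$ in $\vartheta\phi$, by \eqref{ops}. So $Q(\phi)\lesssim r^{-2}\int_U|f|^2$, and \eqref{test} is proved.

Jensen's inequality for the spectral measure of $\phi$ now gives
\[\|P_{t/2}\phi\|^2\ge\|\phi\|^2\exp\big(-tQ(\phi)/\|\phi\|^2\big)\ge c_1V.\]
Take $H=A(h+r^m)$, where $A\ge A_0$ is fixed so large that the last quantity in \eqref{test} is at most $c_1V/4$. Suppose first that $H\le r$. Let $\phi'$ be the restriction of $\phi$ to $\{\delta\ge h\}$. Since $P_{t/2}$ is a contraction and $|K_t(x,y)|^2\le|K_t(x,x)||K_t(y,y)|$,
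\[c_1V/4\le(P_t\phi',\phi')\le\|\phi\|_{L^1}^2\sup_{\delta(x)\ge h}|K_t(x,x)|.\]
The supremum is therefore at least a constant times
\[V^{-1}=\max\big(t^{1-n}H^{-2},\,t^{-q}H^{q-n-1}\big)\asymp\Theta_t(h).\]
If instead $H>r$, then $\Theta_t(h)\asymp t^{-n}$. In this case the same argument applies to a bump form of radius $r$ about a fixed interior point, with $V=r^{2n}$.

It remains to test \eqref{nash} with $\mu$ in place of $\nu$. For $H=A_0r^m$ we have $V\asymp t^\nu$, and \eqref{test} gives $V^{1+1/\mu}\lesssim t^{-1}V^{1+2/\mu}$. So $t\lesssim t^{\nu/\mu}$ as $t\to0$, which forces $\mu\ge\nu$. The same follows for \eqref{sob}, since it implies \eqref{nash} by H\"older's inequality.
\end{proof}

\begin{thebibliography}{HMZ}
\bibitem[BGS]{BGS} R. Beals, P. C. Greiner, N. K. Stanton, $L^p$ and Lipschitz estimates for the $\dbar$-equation and the $\dbar$-Neumann problem, {\it Math. Ann.} 277 (1987).
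\bibitem[BS]{BS} R. Beals, N. K. Stanton, The heat equation for the $\dbar$-Neumann problem, I, {\it Comm. Partial Differential Equations} 12 (1987); II, {\it Canad. J. Math.} 40 (1988).
\bibitem[B]{B} B. Berndtsson, An eigenvalue estimate for the $\dbar$-Laplacian, {\it J. Differential Geom.} 60 (2002), 295--313.
\bibitem[BG]{BG} T. Bloom, I. Graham, A geometric characterization of points of type $m$ on real submanifolds of $\CC^n$, {\it J. Differential Geom.} 12 (1977).
\bibitem[C1]{C1} D. Catlin, Necessary conditions for subellipticity of the $\dbar$-Neumann problem, {\it Ann. of Math.} 117 (1983).
\bibitem[C2]{C2} D. Catlin, Subelliptic estimates for the $\dbar$-Neumann problem on pseudoconvex domains, {\it Ann. of Math.} 126 (1987).
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, {\it J. Differential Geom.} 17 (1982).
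\bibitem[CX]{CX} J.-Y. Chemin, C.-J. Xu, Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques, {\it Ann. Sci. \'Ecole Norm. Sup.} 30 (1997).
\bibitem[E]{E} M. Engli\v s, Pseudolocal estimates for $\dbar$ on general pseudoconvex domains, {\it Indiana Univ. Math. J.} 50 (2001).
\bibitem[FK]{FK} G. B. Folland, J. J. Kohn, {\it The Neumann Problem for the Cauchy--Riemann Complex}, Ann. of Math. Studies 75, Princeton, 1972.
\bibitem[F]{F} S. Fu, Hearing the type of a domain in $\CC^2$ with the $\dbar$-Neumann Laplacian, {\it Adv. Math.} 219 (2008); arXiv:math/0508475.
\bibitem[H]{H} T. Hefer, H\"older and $L^p$ estimates for $\dbar$ on convex domains of finite type depending on Catlin's multitype, {\it Math. Z.} 242 (2002).
\bibitem[HMZ]{HMZ} C.-Y. Hsiao, G. Marinescu, W. Zhu, Semi-classical heat kernel asymptotics on complex manifolds with boundary, arXiv:2606.18689.
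\bibitem[K]{K} J. J. Kohn, Subellipticity of the $\dbar$-Neumann problem on pseudo-convex domains: sufficient conditions, {\it Acta Math.} 142 (1979), 79--122.
\bibitem[KN]{KN} J. J. Kohn, L. Nirenberg, Non-coercive boundary value problems, {\it Comm. Pure Appl. Math.} 18 (1965).
\bibitem[Kr]{Kr} S. G. Krantz, Optimal Lipschitz and $L^p$ regularity for the equation $\dbar u=f$ on strongly pseudo-convex domains, {\it Math. Ann.} 219 (1976).
\bibitem[Mc]{Mc} J. D. McNeal, Convex domains of finite type, {\it J. Funct. Anal.} 108 (1992).
\bibitem[M]{M} G. M\'etivier, Spectral asymptotics for the $\dbar$-Neumann problem, {\it Duke Math. J.} 48 (1981).
\bibitem[PS]{PS} J. J. Perez, P. Stollmann, Heat kernel estimates for the $\dbar$-Neumann problem on $G$-manifolds, arXiv:1009.4900.
\bibitem[RS]{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, {\it Acta Math.} 137 (1976).
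\bibitem[Sa]{Sa} A. D. Sarkar, Gromov hyperbolicity, finite type, and subellipticity on $\CC$-convex domains, arXiv:2610.10445.
\bibitem[Si]{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, {\it Math. Z.} 247 (2004).
\bibitem[St]{St} N. K. Stanton, The heat equation in several complex variables, {\it Bull. Amer. Math. Soc.} 11 (1984), 65--84.
\bibitem[Stra]{Stra} E. J. Straube, {\it Lectures on the $L^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, EMS, 2010.
\bibitem[Str]{Str} B. Street, Higher-order Gaussian bounds for maximally subelliptic boundary value problems, arXiv:2609.00245.
\bibitem[Y]{Y} L. Yao, Sobolev and H\"older estimates for homotopy operators of the $\dbar$-equation on convex domains of finite multitype, arXiv:2210.15830.
\end{thebibliography}

\end{document}
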